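\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}

\title{Invisibility Cloaking by a Homogeneous Metal Shell\\ without the Quasi-static Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
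\noindent
We study the planar Helmholtz equation at a fixed non-zero frequency for a shell of homogeneous, isotropic, non-magnetic material whose permittivity tends to $-1$. We show that any smooth shell, of any size, becomes a perfect invisibility cloak in this limit after a perturbation of an arbitrarily short arc of its boundary. The shell and the object inside it both disappear. The new boundary is of class $C^{2,1}$, is arbitrarily close to the old one in $C^{2,\alpha}$, and does not depend on the loss, the source or the object. More generally, the shell can be made to imitate any lossless scatterer. The fields undergo weak anomalous localized resonance (w-ALR) while the dissipated power tends to zero. The regularity is sharp: for a shell of class $C^3$, of any shape, neither w-ALR nor such cloaking is possible.
\end{abstract}

\section{Introduction and statement of main results}

Let $D$ and $\Omega$ be bounded Lipschitz Jordan domains in $\R^2$ with $\overline D\subset\Omega$. We call $M=\Omega\setminus\overline D$ the \emph{shell}, and write $\Gamma_1=\partial D$, $\Gamma_2=\partial\Omega$ and $\Gamma=\Gamma_1\cup\Gamma_2$. For a fixed wave number $k>0$ and a loss $\delta\in[0,1]$ we study the problem
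\begin{equation}\label{eq}
-\nabla\cdot(a_\delta\nabla u_\delta)-k^2b\,u_\delta=f\ \text{ in }\R^2,\qquad
(\partial_r-ik)u_\delta=o(r^{-1/2}),
\end{equation}
where $f\in\mathcal E'(\R^2\setminus\overline\Omega)$, the solution is in $H^1_{\rm loc}$ away from $\supp f$, and
\[
(a_\delta,b)=(1,1)\text{ in }\R^2\setminus\overline\Omega,\qquad
(a_\delta,b)=(-1-i\delta,1)\text{ in }M,\qquad
(a_\delta,b)=(a_o,b_o)\text{ in }D .
\]
The pair $(a_o,b_o)$ is the \emph{object}. We assume that $a_o,b_o\in L^\infty(D)$ equal $1$ near $\partial D$, that their real parts have a positive lower bound, and that $\im a_o\le0\le\im b_o$. The object is \emph{absorbing} if one of these two inequalities is strict on a non-empty open set. Problem \eqref{eq} is the Maxwell system for TE-polarized waves and a tube of non-magnetic metal; see the Appendix.

We are interested in the limit $\delta\to0$, and use the terminology of Kettunen, Lassas and Ola \cite{KLO}.

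\begin{definition}
For a given source, \emph{weak anomalous localized resonance} (w-ALR) means that $\|u_\delta\|_{H^1(M)}$ is unbounded as $\delta\to0$. \emph{Anomalous localized resonance} (ALR) means that this norm is at least $c\,\delta^{-1/2}$ for some $c>0$ and all small $\delta$.
\end{definition}

In the quasi-static case $k=0$, a circular annulus of permittivity $-1$ is invisible from a distance \cite{NMM}, and Milton and Nicorovici \cite{MN} discovered that its resonance hides nearby dipoles. Spectral and variational theories of this effect were given in \cite{ACKLM,KLSW}. Nguyen proved cloaking of sources and of small objects at $k>0$ for doubly complementary media \cite{N2,N3}. The shells in those constructions have a negative permeability that varies with position. The isotropic approximate cloaks of \cite{GKLU} are also inhomogeneous, and their structure has to be refined as the accuracy increases.

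This leaves the question of whether a plain metal can cloak at sizes where the quasi-static approximation fails. In \cite{KLO}, w-ALR is excluded for smooth strictly convex shells in three and more dimensions, and the authors infer a size limit for cloaking by resonance. They support the same conclusion for the non-magnetic annulus numerically, and leave the planar case with $k>0$ as an open problem. They also propose that w-ALR is strictly weaker than ALR. Later results agree with the size limit. Limiting absorption principles at the contrast $-1$ were proved in \cite{N1}, model geometries were analysed in \cite{OT,V}, and Cacciapuoti, Pankrashkin and Posilicano \cite{CPP} showed that for $C^\infty$ interfaces in a bounded planar domain the lossless operator has essential spectrum $\{0\}$.

In this paper we show that the answer for \eqref{eq} is decided by the third derivative of the boundary, and not by the size or the convexity of the shell. We use the following condition on the object.
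\begin{itemize}
\item[] {\bf Assumption (A).} The only $v\in H^1_0(D)$ with $\nabla\cdot(a_o\nabla v)+k^2b_ov=0$ is $v=0$.
\end{itemize}
It holds for every absorbing object with Lipschitz $a_o$. For a lossless object it excludes a discrete set of frequencies. An exception of the same kind occurs in \cite{GKLU}.

\begin{theorem}\label{main}
Let $k>0$, let $D$ and $\Omega_0$ be smooth Jordan domains with $\overline D\subset\Omega_0$, let $I\subset\partial\Omega_0$ be an open arc, and let $0<\alpha<1$. Let $\hat a,\hat b\in L^\infty(\R^2)$ be real, have a positive lower bound, and equal $1$ outside $\Omega_0$. Then there is a Jordan domain $\Omega\supset\Omega_0$ with the following properties.
\begin{enumerate}
\item The curve $\partial\Omega$ is of class $C^{2,1}$, and is smooth except at one point. It is obtained from $\partial\Omega_0$ by a displacement of $I$ that is as small as we wish in $C^{2,\alpha}$.
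\item For every object satisfying (A) and every $f\in\mathcal E'(\R^2\setminus\overline\Omega)$, problem \eqref{eq} is uniquely solvable for small $\delta>0$, and as $\delta\to0$,
\[
u_\delta-\hat u\to0\ \text{ in }H^1_{\rm loc}(\R^2\setminus\overline\Omega),\qquad
u_\delta\to0\ \text{ in }H^1_{\rm loc}(D).
\]
Here $\hat u$ is the outgoing solution of $-\nabla\cdot(\hat a\nabla\hat u)-k^2\hat b\hat u=f$.
\item If in addition $\hat u$ does not vanish identically in any exterior neighbourhood of $\partial\Omega$, then
\[
\|u_\delta\|_{H^1(M)}\to\infty,\qquad \delta\|u_\delta\|^2_{H^1(M)}\to0 .
\]
Thus w-ALR occurs and ALR does not.
\end{enumerate}
\end{theorem}

For $\hat a=\hat b=1$ the limit $\hat u$ is the field of $f$ in empty space, so the shell is a perfect invisibility cloak. The second result shows that $C^{2,1}$ cannot be replaced by $C^3$.

\begin{theorem}\label{rigid}
Let $k>0$, let $\Gamma$ be of class $C^3$, and let $a_o$ be Lipschitz. Then \eqref{eq} is uniquely solvable for all $\delta\in[0,1]$, and $u_\delta-u_0\to0$ in $H^1_{\rm loc}(\R^2)$. In particular, w-ALR never occurs. If the object is absorbing, then $u_0$ differs outside $\Omega$ from the field of $f$ in empty space, unless that field vanishes near $\overline\Omega$.
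\end{theorem}

Theorem \ref{rigid} is proved in Section 3, and Theorem \ref{main} in Sections 4 and 5. We add three comments.

First, the shell in Theorem \ref{main} is one fixed body, and the limit is taken over all $\delta\to0$. It may be many wavelengths across, uniformly convex, and $C^{2,\alpha}$-close to a circular annulus. Since $(\hat a,\hat b)$ is arbitrary, the limiting scattering data do not determine such a body even approximately. On the other hand, the shell depends on $k$, we obtain no rate of convergence, and the results are two-dimensional.

Secondly, for $C^\infty$ interfaces the solvability in Theorem \ref{rigid} is essentially contained in \cite{CPP}; see also \cite{N1}. Its role here is to locate the threshold.

Finally, we indicate the method. On boundary oscillations of frequency $n$, the lossless problem is governed by an operator of size $k^2/n$. A corrugation of frequency $2n$ and height $h$ couples the frequencies $\pm n$ with strength $2hn^2$. It therefore creates a resonance when $h\approx k^2/(2n^3)$, which is a bound on the third derivative. A second, weaker corrugation couples this resonance to a prescribed field, and so adds a prescribed rank one term to the Green function. We repeat this on infinitely many disjoint arcs. The use of successively finer corrugations is modelled on Nash \cite{Na}, and the synthesis of a response from rank one pieces on network theory \cite{MS}. Approximation of Runge type is used for active cloaking in \cite{GMO}, and boundary perturbations cancel finitely many scattering coefficients of a waveguide in \cite{BN}.

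\section{Reduction to the boundary}

Fix a disc $B\supset\overline\Omega$, and put $V=B\setminus\overline M$, $X=H^1(B)$ and $d=\operatorname{dist}(\cdot,\Gamma)$. All forms are complex bilinear. Unique continuation holds across $\Gamma$: if a solution vanishes on one side, then its restriction to the other side, extended by zero, solves an equation with constant coefficients.

It is convenient to replace the object and the radiation condition by real data. For a real $p\in C_c^\infty(V)$ set
\[
q(u,v)=\int_V\nabla u\cdot\nabla v-\fd(u,v)-\int_B(k^2+p)uv,\qquad
\fd(u,v)=\int_M\nabla u\cdot\nabla v,\qquad q_\delta=q-i\delta\fd .
\]
Let $\mathcal N$ be the outgoing Dirichlet-to-Neumann map of the exterior of $B$. The form of \eqref{eq} on $X$ is $\fa_\delta=q_\delta+\fp$, where
\[
\fp(u,v)=\int_D\big((a_o-1)\nabla u\cdot\nabla v-k^2(b_o-1)uv\big)+\int_Bp\,uv-\int_{\partial B}(\mathcal Nu)v .
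\]
We may assume that $f\in C_c^\infty(B\setminus\overline\Omega)$. Indeed, let $u^{\rm in}$ be the field of $f$ in empty space, and let $\vartheta\in C_c^\infty(B\setminus\supp f)$ equal $1$ near $\overline\Omega$. Subtracting $(1-\vartheta)u^{\rm in}$ from $u_\delta$ and from $\hat u$ replaces $f$ by $-(\Delta+k^2)(\vartheta u^{\rm in})$.

\begin{lemma}\label{apriori}
Uniformly in $\delta\in[0,1]$,
\begin{equation}\label{ap}
\|u\|_X\lesssim\|\nabla u\|_{L^2(M)}+\|q_\delta(u,\cdot)\|_{X^*}.
\end{equation}
For $\delta>0$ the form $q_\delta$ has an inverse $G_\delta:X^*\to X$ of norm $O(1/\delta)$. If $a_o$ is Lipschitz, the same holds for $\fa_\delta$.
\end{lemma}

\begin{proof}
The real part of $q_\delta(u,\bar u)$ gives \eqref{ap} with $\|u\|_{L^2(B)}$ added on the right. If \eqref{ap} failed, compactness would give a solution $u\ne0$ of the homogeneous problem with $\nabla u=0$ in $M$. Since $k>0$, the equation forces $u=0$ in $M$, and hence everywhere. The imaginary part gives $\delta\|\nabla u\|_{L^2(M)}^2\le|q_\delta(u,\bar u)|$, so $\|u\|_X\lesssim\delta^{-1}\|q_\delta(u,\cdot)\|_{X^*}$. A symmetric form with this property is invertible. The argument applies to $\fa_\delta$, because $\int_{\partial B}(\mathcal Nu)\bar u$ has non-positive real part and non-negative imaginary part.
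\end{proof}

For a compact $K\subset V\cup\partial B$, let $X_K^*$ consist of the functionals in $X^*$ that annihilate all functions vanishing near $K$. They act on any function that is $H^1$ near $K$. We identify an operator $G$ with the form $(f,f')\mapsto f'(Gf)$, and write $\|G\|_K$ for the norm of this form on $X_K^*$. The form $f(\psi)f'(\psi)$ is denoted by $\psi\otimes\psi$.

In the rest of this section $\Gamma$ is smooth, with arclength $s$. Put $D_s=-i\partial_s$ and $\Lambda=\max(|D_s|,1)$. On $H=H^{-1/2}(\Gamma)$ we use
\[
\ip\phi\psi=k^2\int_\Gamma(\Lambda^{-1}\phi)\psi\,ds,\qquad
\|\phi\|^2=\ip\phi{\bar\phi},\qquad \|\phi\|_{\pm1}=\|\Lambda^{\pm1}\phi\| .
\]
Thus $\|\cdot\|_1$ is a norm of $H^{1/2}$ and $\|\cdot\|_{-1}$ is a norm of $H^{-3/2}$.

Suppose that $q$ is invertible on the functions with zero trace on $\Gamma$. Let $P\phi$ be the function with trace $\phi$ which solves $(\Delta-k^2)u=0$ in $M$, $(\Delta+k^2+p)u=0$ in $V$, and $\partial_\nu u=0$ on $\partial B$. Then
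\begin{equation}\label{P}
\begin{gathered}
\|P\phi\|_X\lesssim\|\phi\|_1,\qquad \|P\phi\|_{L^2}+\|d\,\nabla P\phi\|_{L^2}\lesssim\|\phi\|,\\
\|P\phi\|_{X^*}+\|d\,P\phi\|_{L^2}+\|d^2\nabla P\phi\|_{L^2}\lesssim\|\phi\|_{-1}.
\end{gathered}
\end{equation}
The bounds in $L^2$ and $X^*$ are dual, by Green's formula, to $H^2$ and $H^3$ regularity in $M$ and in $V$. The weighted bounds follow from them by interior estimates on Whitney squares.

Let $N_M$ and $N_V$ be the Dirichlet-to-Neumann maps of the two sides, each with its outward normal, and put $T=k^{-2}\Lambda(N_M-N_V)$. This operator is real and self-adjoint in $H$, and
\begin{equation}\label{T}
q(P\phi,v)=-\ip{T\phi}{v|_\Gamma},\qquad v\in X .
\end{equation}

\begin{lemma}\label{symbol}
$T-I$ is a pseudodifferential operator of order $-2$.
\end{lemma}

\begin{proof}
On one side of $\Gamma$ write the equation as $(\Delta+\lambda)u=0$ and the metric as $dt^2+g^2ds^2$, where $t=d$ and $g=1-\kappa(s)t$. The usual factorization \cite{LU} gives $g\partial_tu=-N(t)u$, where, modulo smoothing operators,
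\[
\partial_tN=Ng^{-1}N-D_sg^{-1}D_s+\lambda g .
\]
The operator $|D_s|g^{-1}|D_s|-D_sg^{-1}D_s$ is smoothing. Hence $N$ has the symbol $|\xi|+r_{-1}+r_{-2}+\cdots$, with $r_{-1}=-\lambda g^2/(2|\xi|)$. At $t=0$ we have $g\equiv1$, and the next equation reads $2|\xi|r_{-2}=\partial_tr_{-1}=\lambda\kappa/|\xi|$. Now $\lambda=-k^2$ in $M$ and $\lambda=k^2$ in $V$, while $\kappa$ also has opposite signs on the two sides. The terms $r_{-2}$ therefore cancel, and $N_M-N_V$ has the symbol $k^2|\xi|^{-1}$ modulo order $-3$.
\end{proof}

We call a smooth shell \emph{regular} if $P$ is defined and $T$ is invertible. Let $0\le p_0\in C_c^\infty(V)$ be non-trivial in both components of $V$. For $p=zp_0$ with $z\notin\R$, the two invertibility conditions hold by taking imaginary parts and using unique continuation. By analytic Fredholm theory, the shell is regular for all real $z$ outside a countable set.

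Let the shell be regular and $f\in X_K^*$. The functional $\psi\mapsto f(P\psi)$ has a smooth density. By \eqref{T}, the equation $q(u,\cdot)=f$ has a unique solution $G_0f\in X$. It is smooth up to $\Gamma$ from both sides, with bounds linear in $\|f\|$. Since $G_\delta f-G_0f=i\delta\,G_\delta\fd(G_0f,\cdot)$, Lemma \ref{apriori} and symmetry give
\begin{equation}\label{lap}
\|G_\delta f\|_X\lesssim\|f\|\quad(f\in X_K^*),\qquad \|G_\delta-G_0\|_K\lesssim\delta .
\end{equation}

\section{Absence of ALR}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\gamma$ be the arclength parametrization of $\Gamma$. Choose a shell $M'$ with real-analytic boundary curves of the same lengths, whose parametrization is $C^2$-close to $\gamma$. Its holomorphic continuation gives conformal coordinates $z=s+it$ near $\partial M'$. By Whitney's extension theorem, $\gamma$ has a $C^3$ extension whose Taylor polynomial at each real point $s_0$ is $\sum_{j\le3}\gamma^{(j)}(s_0)(z-s_0)^j/j!$. This defines a map of a thin collar of $\partial M'$ that is $C^1$-close to the identity. Extend it to a diffeomorphism $\Phi$ with $\Phi(M')=M$ that is the identity outside a small neighbourhood of $\Gamma$. Then $\bar\partial\Phi=o(d^2)$, and $D\Phi$ is a rotation on $\partial M'$. Here and in the next paragraph, $d$, $q$, $P$ and $T$ refer to $M'$, and $p$ is supported where $\Phi$ is the identity.

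Let $\rho=\det D\Phi$ and $A=\rho\,(D\Phi)^{-1}(D\Phi)^{-T}$. The pull-back of $\fa_0$ is $q+E+\fp$, where
\begin{equation}\label{E}
E(u,v)=\int_B\big(\pm(A-I)\nabla u\cdot\nabla v-k^2(\rho-1)uv\big),
\end{equation}
with the lower sign in the shell. We have $A-I=o(d^2)$ and $\rho-1=O(d)$. It follows that $(E+\fp)(u,P\psi)$ is a compact form on $X\times H^{-3/2}$. Indeed, by \eqref{P} the gradient term has small norm on a thin collar, and the term with $\rho$ is $O(\|u\|_{L^2}\|\psi\|_{-1})$. Away from the interface, $P$ is smoothing.

Write the unknown as $P\phi+u^\circ$ and the test function as $P\psi+v^\circ$, where $\phi\in H^{1/2}$, $\psi\in H^{-3/2}$, and $u^\circ,v^\circ\in X$ have zero trace. Modulo compact operators the resulting system is triangular. Its diagonal entries are $-T$ on $H^{1/2}$ and elliptic boundary value problems on the two sides. Hence it is Fredholm of index zero, and $f$ is a bounded functional on the test space. If $\fa_0(u,\cdot)=0$, the imaginary part and Rellich's lemma show that $u=0$ outside $\Omega$, so $u=0$. Thus there is a unique solution $u_0\in X$.

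The difference $e_\delta=u_\delta-u_0$ satisfies $\fa_\delta(e_\delta,\cdot)=i\delta\fd(u_0,\cdot)$. By Lemma \ref{apriori} it is bounded, and by uniqueness it tends weakly to zero. The imaginary part gives $\|\nabla e_\delta\|^2_{L^2(M)}\le|\fd(u_0,\bar e_\delta)|\to0$. Then \eqref{ap} for $\fa_\delta$ gives $e_\delta\to0$ in $X$.

Finally, suppose that $u_0=u^{\rm in}$ outside $\Omega$. The energy flux through a curve closely surrounding $\Omega$ is then zero, so $\int_D(k^2\im b_o|u_0|^2-\im a_o|\nabla u_0|^2)=0$. If the object is absorbing, this and the equation force $u_0=0$ on an open subset of $D$. By unique continuation $u_0$, and with it $u^{\rm in}$, vanishes near $\overline\Omega$.
\end{proof}

\section{A resonant corrugation}

We call a compact $K\subset V\cup\partial B$ \emph{admissible} if it contains $\supp p$ and a collar of $\partial B$, and $V\setminus K$ consists of two collars adjoining $\Gamma_1$ and $\Gamma_2$. Near a circular arc $J\subset\Gamma_2$, the exponential map gives conformal coordinates $z=s+it$, with $t>0$ in $V$. To \emph{displace $J$ by $h$} means to replace it by the curve $t=h(s)$.

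\begin{proposition}\label{step}
Let the shell be regular. Assume that $\Gamma_2$ contains an open circular arc $J$, but is not a circle. Let $K$ be admissible, and let $\psi$ be a real solution of $(\Delta+k^2+p)\psi=0$ near $K$ with $\partial_\nu\psi=0$ on $\partial B$. Fix a sign $\pm$ and $\eps>0$. Then there are $\delta_*\in(0,\eps)$ and $h\in C_c^\infty(J)$, with $\|h\|_{C^{2,\alpha}}\le\eps$ and $|h'''|\le5k^2$, such that the shell obtained by displacing $J$ by $h$ is regular, and its solution operator $G'_\delta$ satisfies
\begin{equation}\label{lorentz}
\Big\|G'_\delta-G_\delta-\frac{\psi\otimes\psi}{\pm1-i\delta/\delta_*}\Big\|_K\le\eps
\qquad\text{for all }\delta\in[0,1].
\end{equation}
The new shell is the image of the old one under a diffeomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^1}\le\eps$ that is the identity outside the $\eps$-neighbourhood of $J$.
\end{proposition}

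The proof is preceded by five lemmas. After a dilation we may assume that $\Gamma_2$ has length $2\pi$; the ratio $h'''/k^2$ is invariant under dilations. Fix $\chi=\sigma^2$, where $\sigma\in C_c^\infty(J)$, $0\le\sigma\le1$, and $\sigma=1$ on a subarc. Throughout, $n$ is a large integer, and constants do not depend on $n$ or $\delta$.

Let $h$ be real, smooth and supported in $\supp\chi$, with
\[
[h]:=\max_{0\le j\le4}n^{3-j}\|h^{(j)}\|_\infty\le10k^2 .
\]
Take $\eta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
\Phi(z)=z+F(z),\qquad F(z)=i\,\eta(nt)\big(h(s)+ith'(s)-\tfrac12t^2h''(s)\big).
\]
The map $\Phi$ displaces $J$ by $h$. The function $F$ is supported in the layer $\Sigma_n=\{s\in\supp\chi,\ |t|\le1/n\}$, and satisfies $|\nabla^jF|\lesssim n^{j-3}$ for $j\le2$ and $|\bar\partial F|\lesssim t^2$.

Let $Q_\delta=Q-i\delta\fd_n$ be the pull-back by $\Phi$ of the form $q_\delta$ of the new shell. Then $Q=q+E$, with $E$ as in \eqref{E}. Gradient terms are conformally invariant, and we compute them in the coordinates $(s,t)$. The matrix $A$ is a smooth function of $\bar\partial F/(1+\partial F)$. The part of $A-I$ that is linear in $F$ is $A'=(\operatorname{div}F)I-DF-DF^T$. Hence
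\[
|A-I|+|A'|\lesssim t^2,\qquad |A-I-A'|\lesssim n^{-2}t^2,\qquad |\rho-1|+n^{-1}|\nabla\rho|\lesssim n^{-2}.
\]
Together with \eqref{P} this gives
\begin{equation}\label{EP}
\|Q_\delta-q_\delta\|\lesssim n^{-2},\qquad
\|E(P\phi,\cdot)\|_{X^*}\lesssim\min\{n^{-2}\|\phi\|_1,\ n^{-1}\|\phi\|,\ \|\phi\|_{-1}\}.
\end{equation}
In particular \eqref{ap} holds for $Q_\delta$, and $\|Q_\delta^{-1}\|\lesssim1/\delta$ uniformly in $n$. If $u$ and $\nabla u$ are $O(1)$ on $\Sigma_n$, then, since $|\Sigma_n|\lesssim1/n$,
\begin{equation}\label{Eu}
\|E(u,\cdot)\|_{X^*}\lesssim n^{-5/2},\qquad |E(u,P\phi)|\lesssim n^{-3/2}\|\phi\| .
\end{equation}

Put $E'(u,v)=\int\pm A'\nabla u\cdot\nabla v$. On each side of $J$,
\[
A'\nabla u\cdot\nabla v=\operatorname{div}\big(F\,\nabla u\cdot\nabla v-(F\cdot\nabla u)\nabla v-(F\cdot\nabla v)\nabla u\big)+(F\cdot\nabla u)\Delta v+(F\cdot\nabla v)\Delta u .
\]
Suppose that $u,v$ are continuous across $J$ and that $u_t,v_t$ change sign there. Taking boundary values from $t>0$, we obtain
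\begin{equation}\label{had}
E'(u,v)=-2\int_Jh\,(u_sv_s-u_tv_t)\,ds+\int\pm\big((F\cdot\nabla u)\Delta v+(F\cdot\nabla v)\Delta u\big).
\end{equation}

We next reduce $Q$ to the boundary. Let $H_-$ be the negative spectral subspace of $T$. It is finite dimensional and consists of smooth functions. Let $\Pi$ be the orthogonal projection onto $H_+=H_-^\perp$, where $T$ is positive definite. Put $X_0=\{v\in X: v|_\Gamma\in H_-\}$. By \eqref{T}, $q$ is invertible on $X_0$, and $X_0$ is $q$-orthogonal to $P\phi$ for $\phi\in H_+$. Hence $Q$ is uniformly invertible on $X_0$. For $\phi\in H_+$ define $S\phi\in X_0$ by
\[
\widehat P\phi=P\phi+S\phi,\qquad Q(\widehat P\phi,\cdot)=0\ \text{ on }X_0 .
\]
Then $\|S\phi\|_X\lesssim\|E(P\phi,\cdot)\|_{X^*}$. Define the real self-adjoint operator $T_h$ on $H_+$ by
\[
\ip{T_h\phi}{\phi'}=-Q(\widehat P\phi,\widehat P\phi')=\ip{T\phi}{\phi'}-E(P\phi,P\phi')+Q(S\phi,S\phi') .
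\]
These definitions are made for smooth functions and extended by continuity. Let $\phi_+$ denote the part of $\phi|_{\Gamma_2}$ with strictly positive frequencies.

\begin{lemma}\label{reduce}
We have $\ip{T_h\phi}{\phi'}=\ip{T\phi}{\phi'}+\fh_h(\phi,\phi')+\fr_h(\phi,\phi')$, where $\fh_h$ is the symmetric form with
\[
\fh_h(\phi,\phi)=-8\re\int h\,(\Lambda\phi_+)^2ds\qquad\text{for real }\phi,
\]
and
\begin{align}
|\fr_h(\phi,\phi)|&\lesssim n^{-2}\|\phi\|^2+n^{-1}\|\phi\|\,\|\phi\|_{-1},\label{r1}\\
|\fr_h(\phi,\phi')|&\lesssim n^{-1/2}\|\phi\|_1\|\phi'\|_{-1}.\label{r2}
\end{align}
The difference $\fr_h-\fr_{\tilde h}$ satisfies \eqref{r1} with the additional factor $[h-\tilde h]$.
\end{lemma}

\begin{proof}
Near $J$ let $P_0\phi=e^{-|t||D_s|}(\phi|_{\Gamma_2})$ and $P_1=P-P_0$. By Plancherel's formula, $P_0$ satisfies the $H^1$, $L^2$ and weighted bounds in \eqref{P}. On each side, $P_1\phi$ has zero trace, and $\Delta P_1\phi$ is a smooth multiple of $P\phi$. Reflect $P_1\phi$ oddly from that side. By Hardy's inequality, the local $H^{-1}$ norm of the result is $O(\|tP_1\phi\|_{L^2})$. Interior estimates now give $\|P_1\phi\|_{H^1}\lesssim\|\phi\|_{-1}$ and $\|P_1\phi\|_{H^2}\lesssim\|\phi\|$ in fixed one-sided neighbourhoods of $\supp\chi$. By the trace theorem on the lines $t=\mathrm{const}$,
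\begin{equation}\label{P1}
\|\nabla P_1\phi\|_{L^2(\Sigma_n)}\lesssim\min\{\|\phi\|_{-1},\ n^{-1/2}\|\phi\|\}.
\end{equation}
Put $\fh_h(\phi,\phi')=-E'(P_0\phi,P_0\phi')$. For real $\phi$ we have $\phi_s=-2\im\Lambda\phi_+$ and $|D_s|\phi=2\re\Lambda\phi_+$ on $\Gamma_2$, so \eqref{had} gives the stated formula. The remainder is
\begin{multline*}
\fr_h(\phi,\phi')=Q(S\phi,S\phi')+k^2\int(\rho-1)P\phi\,P\phi'-\int\pm(A-I-A')\nabla P\phi\cdot\nabla P\phi'\\
-E'(P_1\phi,P\phi')-E'(P_0\phi,P_1\phi').
\end{multline*}
By \eqref{P} and \eqref{EP}, each of the first three terms is both $O(n^{-2}\|\phi\|\|\phi'\|)$ and $O(n^{-1}\|\phi\|_1\|\phi'\|_{-1})$. For the second term we use here $\|(\rho-1)P\phi\|_X\lesssim n^{-1}\|\phi\|_1$. The last two terms satisfy \eqref{r1} and \eqref{r2} by \eqref{P}, \eqref{P1} and $|A'|\lesssim t^2\le|t|/n$. Finally, the pointwise bounds for $A$, $A'$ and $\rho$ hold for their differences with the factor $[h-\tilde h]$. So do the resulting bounds for $E$ and $S$, which proves the last claim.
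\end{proof}

The principal corrugation is
\[
h_0=\frac{k^2}{2n^3}\,\chi(s)\cos2ns .
\]
To analyse it, we associate with a real $\phi\in H$ its \emph{envelope} $\beta=\sqrt2\,k\,e^{-ins}\Lambda^{-1/2}\phi_+$ and the rest $\phi^\natural=\phi-2\re\phi_+$. Let
\[
\omega(x)=(1+x)_+^{3/2},\qquad \theta(x)=\min(|x|,1),
\]
and write $\omega\beta$, $\theta\beta$ for $\omega(D_s/n)\beta$, $\theta(D_s/n)\beta$. Then
\begin{equation}\label{env}
\|\phi\|^2=\|\beta\|_{L^2}^2+\|\phi^\natural\|^2,\qquad
\Lambda\phi_+=\frac{n^{3/2}}{\sqrt2\,k}\,e^{ins}\,\omega\beta .
\end{equation}
The following norm is small when $\phi$ is a slowly modulated multiple of $\cos ns$ on $\{\chi=1\}$:
\[
\nn\phi^2=\|\theta\beta\|_{L^2}^2+\|\im\beta\|_{L^2}^2+\int(1-\chi)|\beta|^2+\|\phi^\natural\|^2+n^{-2}\|\phi\|^2 .
\]
It controls the part of $\phi$ with $\Lambda\le n/2$, and therefore $\|\phi\|_{-1}\lesssim\nn\phi$.

\begin{lemma}\label{twosided}
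There are $c_0,C_0>0$ such that, for large $n$ and real $\phi\in H_+$,
\[
c_0\nn\phi^2-C_0n^{-2}\|\phi\|^2\le\ip{T_{h_0}\phi}\phi\le C_0\nn\phi^2 .
\]
\end{lemma}

\begin{proof}
We call a term \emph{negligible} if it is $O(n^{-1}\|\phi\|\,\nn\phi)$. By \eqref{r1}, $\fr_{h_0}(\phi,\phi)$ is negligible. By \eqref{env},
\[
\fh_{h_0}(\phi,\phi)=-\re\int\chi\,(1+e^{4ins})(\omega\beta)^2 .
\]
The term with $e^{4ins}$ is $O(n^{-\infty})\|\phi\|^2$, because all frequencies of $\beta$ exceed $-n$.

We compare $\int\chi(\omega\beta)^2$ with $\int(\omega(\sigma\beta))^2$. In terms of Fourier coefficients their difference is
\[
2\pi\sum_{j+l+\mu+\nu=0}\sigma_\mu\sigma_\nu\beta_j\beta_l
\Big[\omega\Big(\frac jn\Big)\omega\Big(\frac ln\Big)-\omega\Big(\frac{j+\mu}n\Big)\omega\Big(\frac{l+\nu}n\Big)\Big].
\]
With $N=1+|\mu|+|\nu|$, the bracket equals
\[
-\frac{3(\mu+\nu)}{2n}+O\Big(\frac{N^3}n\Big(\theta(j/n)+\frac1n\Big)\Big).
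\]
For $N\le n/10$ and $|j|\le n/2$ this is Taylor's formula. For $N\le n/10$ and $|j|>n/2$ it holds because $\omega$ is locally Lipschitz and the bracket vanishes when $|j|>2n$. For $N>n/10$ both products are $O((N/n)^3)$. The coefficients of $\sigma$ decay rapidly, so the error term gives a negligible sum. The main term sums to $\frac{3i}{2n}\int\chi'\beta^2$. Its real part $-\frac3n\int\chi'\re\beta\,\im\beta$ is negligible too.

Let $m$ be the Fourier multiplier given by $\omega(x)\omega(-x)=(1-x^2)_+^{3/2}$ at $x=D_s/n$. We have shown that $\|\phi\|^2+\fh_{h_0}(\phi,\phi)$ equals, up to a negligible term,
\[
\|\phi^\natural\|^2+\int(1-\chi)|\beta|^2+\int\re(\sigma\beta)\,(1-m)\re(\sigma\beta)+\int\im(\sigma\beta)\,(1+m)\im(\sigma\beta).
\]
Since $1-m\asymp\theta^2$ and $(1-\sigma)^2\le1-\chi$, this expression plus $n^{-2}\|\phi\|^2$ is comparable to $\nn\phi^2$. This holds for all real $\phi\in H$. Lemma \ref{symbol} gives $|\ip{(T-I)\phi}\phi|\lesssim\|\phi\|_{-1}^2$, and the upper bound follows.

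For the lower bound write $\phi=\phi'+\phi''$, where $\phi'$ is the part with $\Lambda\le N_0$ and $N_0$ is fixed. For $n\ge2N_0$, and with constants independent of $N_0$,
\[
\nn{\phi'}\lesssim\|\phi'\|\lesssim\nn\phi,\qquad \|\phi''\|_{-1}\lesssim N_0^{-1}\nn\phi+n^{-1}\|\phi\| .
\]
Since $\phi\in H_+$, we have $(I-\Pi)\phi'=-(I-\Pi)\phi''=O(\|\phi''\|_{-1})$. Positivity of $T$ on $H_+$ and Lemma \ref{symbol} give
\[
\ip{T\phi}\phi\ge c\|\phi'\|^2+\|\phi''\|^2-C\nn\phi\,\|\phi''\|_{-1}.
\]
The terms of $\fh_{h_0}(\phi,\phi)$ that contain $\phi'$ are $O_{N_0}(n^{-3/2}\|\phi'\|\|\phi\|)$, hence negligible. Applying the previous paragraph to $\phi''$, we get
\[
\ip{T_{h_0}\phi}\phi\ge c\|\phi'\|^2+c\nn{\phi''}^2-CN_0^{-1}\nn\phi^2-C_{N_0}n^{-1}\|\phi\|\,\nn\phi .
\]
Take $N_0$ large and use Young's inequality.
\end{proof}

We now add a tuning term and a coupling term. Fix a real smooth $\beta_0$ supported in $\{\chi=1\}$ and equal to $1$ on an arc. Fix a smooth $U\ge0$, supported in a subarc of $\{\beta_0=1\}$ of length $r$, such that
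\[
\int U=4C_0\|\beta_0\|_{H^1}^2,\qquad r\int U<c_0/4 .
\]
For $\tau\in[0,1]$ and a fixed complex smooth $\zeta$ supported in $\{\chi=1\}$, put
\begin{equation}\label{h}
h=\frac{k^2}{2n^3}\Big[\Big(\chi+\frac{\tau U-C_0\chi}{n^2}\Big)\cos2ns+n^{-1/2}\re(\bar\zeta e^{ins})\Big].
\end{equation}
For large $n$ we have $[h]\le10k^2$, $|h'''|\le5k^2$ and $\|h\|_{C^{2,\alpha}}\lesssim n^{\alpha-1}$.

\begin{lemma}\label{eigen}
There are a sequence of integers $n\to\infty$ and a real continuous function $\beta_*\not\equiv0$, supported in $\{\chi=1\}$, with the following property. For every $\zeta$ and all real $\lambda=\lambda_n=O(n^{-4})$, one can choose $\tau=\tau_n$, for large $n$ in the sequence, so that $\lambda$ is a simple eigenvalue of $T_h$ and the rest of the spectrum lies in $[c_0/(4n^2),\infty)$. A real unit eigenvector $w$ of suitable sign satisfies $\nn w\lesssim1/n$, and its envelope tends to $\beta_*$ in $L^2$.
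\end{lemma}

\begin{proof}
Let $x=j/n$ and $y=l/n$. We have
\begin{align*}
|\omega(x)\omega(y)-1|&\lesssim(1+|j+l|)^3\,(\theta(x)+1/n),\\
\omega(x)\omega(y)&\lesssim(1+|j+l+n|)^3\,(\theta(x)+1/n)(\theta(y)+1/n).
\end{align*}
For the second bound, use $1+x=-y+(j+l+n)/n$ and the symmetric identity. The first bound gives $\re\int W(\omega\beta)^2=\int W|\beta|^2+O(\|\phi\|\,\nn\phi)$ for a fixed real smooth $W$. The second gives $\int\zeta e^{ins}(\omega\beta)^2=O(\nn\phi^2)$. The other terms of $\fh_h-\fh_{h_0}$ contain $e^{3ins}$ or $e^{4ins}$, and are $O(n^{-\infty})\|\phi\|^2$. Since $[h-h_0]\lesssim n^{-1/2}$, Lemma \ref{reduce} yields
\begin{equation}\label{pert}
\ip{T_h\phi}\phi=\ip{T_{h_0}\phi}\phi+n^{-2}\int(C_0\chi-\tau U)|\beta|^2+O(n^{-1/2})\nn\phi^2 .
\end{equation}
We have $\int\chi|\beta|^2\ge\|\phi\|^2-\nn\phi^2$. So for large $n$, Lemma \ref{twosided} gives
\begin{equation}\label{sandwich}
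\frac{c_0}2\nn\phi^2\le\ip{T_h\phi}\phi+\frac\tau{n^2}\int U|\beta|^2\le3C_0\nn\phi^2 .
\end{equation}

Let $\beta_1$ be the part of $\re\beta$ with frequencies $|j|\le n$. Then
\begin{equation}\label{beta1}
\|\beta_1'\|_{L^2}\le n\nn\phi,\qquad \|\beta-\beta_1\|_{L^2}\le2\nn\phi .
\end{equation}
On the hyperplane $\int U\re\beta=0$ this gives $|\beta_1|\le(\sqrt r\,n+C)\nn\phi$ on $\supp U$, and hence $\int U|\beta|^2\le\frac{c_0}4n^2\nn\phi^2$. By \eqref{sandwich} and the min-max principle, the spectrum of $T_h$ below $c_0/(4n^2)$ consists of at most one simple eigenvalue.

For $\tau=0$ the bottom of the spectrum is at least $c_0/(2n^2)$. For $\tau=1$ we test with $\phi\in H_+$ such that $\beta=\beta_0+O(n^{-\infty})$ and $\phi^\natural=O(n^{-\infty})$. Such $\phi$ exists because $I-\Pi$ is smoothing. By \eqref{sandwich} and the choice of $U$, the bottom is then at most $-cn^{-2}$. By continuity it equals $\lambda$ for some $\tau$. Now \eqref{sandwich} gives $\nn w\lesssim1/n$.

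First take $\zeta=0$ and $\lambda=0$, and call the resulting parameter and eigenvector $\tau^0$ and $w^0$. By \eqref{beta1}, along a subsequence the envelopes of $w^0$ converge in $L^2$ to a real $\beta_*\in H^1$ of norm one in $L^2$, supported in $\{\chi=1\}$. Now take general $\zeta$ and $\lambda$, with $\tau$ and $w$ as above. If $\tau\ge\tau^0$, then \eqref{pert} and $U\ge0$ give $\ip{T_hw^0}{w^0}\le Cn^{-5/2}$. By the spectral gap, $w^0$ is within $O(n^{-1/4})$ of $w$ or $-w$. If $\tau<\tau^0$, exchange the roles of the two operators.
\end{proof}

From now on $h$, $\lambda$ and $w$ are as in Lemma \ref{eigen}. Put $\hat w=\widehat Pw$, and $w^\flat(y)=\ip w{y|_\Gamma}$ for $y\in X$. The next lemma shows that the loss acts on $\hat w$ as a scalar, to leading order.

\begin{lemma}\label{loss}
For $\phi\in H_+$ we have $\|\phi\|_1\lesssim n\|\phi\|+\|T_h\phi\|_1$. Moreover $\|\hat w\|_X\lesssim n$, and in $X^*$,
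\begin{equation}\label{mode}
Q(\hat w,\cdot)=-\lambda w^\flat,\qquad \fd_n(\hat w,\cdot)=\frac{n^2}{k^2}\,w^\flat+o(n).
\end{equation}
\end{lemma}

\begin{proof}
Write $T_h=I+L+R$ on $H_+$, where $R$ is the operator of $\fr_h$. In the normalized Fourier basis, $\fh_h$ couples only frequencies $\xi,\xi'$ of the same sign, with entries $O(|h_{\xi+\xi'}|\,|\xi\xi'|^{3/2})$. The coefficients of $h$ are $O(n^{-3})$ and decay rapidly away from $\pm n,\pm2n$. Together with Lemma \ref{symbol} this gives
\[
\|L\phi\|_1\lesssim n\|\phi\|,\qquad \|1_{\Lambda>3n}L\phi\|_1\lesssim\|\phi\| .
\]
By \eqref{r1} and \eqref{r2}, $R$ has norm $O(n^{-1/2})$ on both $H_+$ and $H_+\cap H^{1/2}$. Inverting $I+R$ on both spaces proves the first claim. Inverting $(1-\lambda)I+R$ gives $\|w\|_1\lesssim n$, so $\|\hat w\|_X\lesssim n$. The equation $(1-\lambda)w=-Lw-Rw$ then gives
\begin{equation}\label{high}
\|1_{\Lambda>3n}w\|_1\lesssim n^{1/2}.
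\end{equation}
The first identity in \eqref{mode} follows from the definition of $T_h$, since $w^\flat=0$ on $X_0$.

For a fixed smooth $e\in H_+$ we have $\ip{Te}w=\lambda\ip ew+E(Pe,\hat w)$, which is $O(n^{-3/2})$ by \eqref{Eu}. Hence each Fourier coefficient of $nw$ tends to zero. Let $w'$ consist of $w|_{\Gamma_1}$ and the part of $w|_{\Gamma_2}$ with $\Lambda\le n/2$. Since $\nn w\lesssim1/n$, the sequence $nw'$ is bounded in $H$. So it tends weakly to zero, and $\|n\Lambda^{-1}w'\|\to0$ by compactness. For $n/2\le\xi\le3n$ we have $|\xi/n-n/\xi|\lesssim\theta(\xi/n-1)$. With \eqref{high}, these facts give
\[
\|(\Lambda/n-n\Lambda^{-1})w\|\to0 .
\]
By \eqref{EP} and Green's formula in $M$, $\fd_n(\hat w,y)=\int_\Gamma(\Lambda w)y+O(\|y\|_X)$. Replacing $\Lambda w$ by $n^2\Lambda^{-1}w$ proves the second identity.
\end{proof}

It remains to couple $\hat w$ to the sources. For a real $f\in X_K^*$ let $u=G_0f$, and let $Y_f=u_t+iu_s$ on $J$, with the derivative taken from $t>0$. Put
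\[
\ell_\zeta(f)=\re\int_J\zeta\,\beta_*Y_f\,ds,\qquad c_f=E(u,\hat w).
\]

\begin{lemma}\label{coupling}
Uniformly for real $f\in X_K^*$ with $\|f\|\le1$,
\begin{equation}\label{cf}
c_f=-\frac k{\sqrt2}\,n^{-2}\big(\ell_\zeta(f)+o(1)\big).
\end{equation}
For $\psi$ as in Proposition \ref{step}, the functional $f\mapsto f(\psi)$ is a norm limit of functionals $\ell_\zeta$.
\end{lemma}

\begin{proof}
By \eqref{Eu}, \eqref{P1} and the bounds for $A$ and $\rho$, we have $c_f=E'(u,P_0w)+O(n^{-5/2})$. The volume term in \eqref{had} is $O(\|F\|_{L^2}\|w\|_1)=O(n^{-5/2})$. Hence
\[
c_f=-4\re\int hY_f\,\Lambda w_+\,ds+O(n^{-5/2}).
\]
Insert \eqref{env} and \eqref{h}. The non-oscillating term is $-\frac k{\sqrt2}n^{-2}\re\int\zeta Y_f\,\omega\beta$, and $\beta\to\beta_*$. Each other term is $O(n^{-3/2})$ times the integral of $e^{i\nu ns}\omega\beta$ against a uniformly smooth function, with $\nu\in\{-1,2,3\}$. Such an integral is $O(\|\theta\beta\|_{L^2}+n^{-\infty})=O(1/n)$. This proves \eqref{cf}.

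Let $J'$ be an open arc on which $\beta_*\neq0$. The space $X_K^*$ is reflexive and $\ell_\zeta$ is real linear in $\zeta$. By the Hahn--Banach theorem it suffices to show that $Y_f=0$ on $J'$ implies $f(\psi)=0$. In that case $u$ equals a constant $c$ on $J'$, and both of its normal derivatives vanish there. Let $\varrho$ be the distance to the centre of the circle containing $J$. By uniqueness for the Cauchy problem, $u=u_M(\varrho)$ in $M$ and $u=u_V(\varrho)$ in $V$ near $J'$, where $u_M$ and $u_V$ are radial solutions of $(\Delta-k^2)u_M=0$ and $(\Delta+k^2)u_V=0$ on $\varrho>0$.

These identities continue analytically along the two sides of $\Gamma_2$ as long as $\varrho>0$. Since $\Gamma_2$ is not a circle, continuity of $u$ across $\Gamma_2$ gives $u_M=u_V$ on an interval of radii. Subtracting the two equations shows that both functions vanish, so $c=0$. By unique continuation $u=0$ in $M$ and in $V\setminus K$. With a cut-off $\vartheta$ equal to $1$ near $K$, we conclude that $f(\psi)=q(u,\vartheta\psi)=0$.
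\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Since $\beta_*$ does not depend on $\zeta$, Lemma \ref{coupling} lets us fix $\zeta$ so that $\ell=\ell_\zeta$, extended complex linearly, satisfies $\|\ell\otimes\ell-\psi\otimes\psi\|_K\le\eps/2$. Put
\[
\lambda=\mp\tfrac12k^2n^{-4},\qquad \delta_*=\tfrac12k^4n^{-6},
\]
and take $h$ from Lemma \ref{eigen}. Both $T_h$ and the restriction of $Q$ to $X_0$ are invertible, so $Q$ has trivial kernel. By \eqref{EP}, $Q$ is also invertible on functions with zero trace. By \eqref{T} and Lemma \ref{symbol}, applied to the new shell, that shell is regular. Since $\Phi$ is the identity near $K$, the forms $G'_\delta$ and $Q_\delta^{-1}$ agree on $X_K^*$. It suffices to prove that, as $n\to\infty$,
\begin{equation}\label{goal}
f'(Q_\delta^{-1}f)=f'(G_\delta f)+\frac{\ell(f)\ell(f')}{\pm1-i\delta/\delta_*}+o(1),
\end{equation}
uniformly in $\delta\in(0,1]$ and in real $f,f'$ in the unit ball of $X_K^*$. The case $\delta=0$ then follows from \eqref{lap}.

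Let $\tilde u,\tilde u'\in X$ have the residuals $e=Q_\delta(\tilde u,\cdot)-f$ and $e'=Q_\delta(\tilde u',\cdot)-f'$. By symmetry,
\[
f'(Q_\delta^{-1}f)=f'(\tilde u)-e(\tilde u')+e(Q_\delta^{-1}e').
\]
Therefore $f'(Q_\delta^{-1}f)=f'(\tilde u)+o(1)$, provided that both approximate solutions satisfy
\begin{equation}\label{quasi}
\|\tilde u\|_X\lesssim\delta^{-1/2},\qquad \|e\|_{X^*}=o(1)\,\delta^{1/2}.
\end{equation}

Suppose first that $\delta\ge n^{-7/2}$. Take $\tilde u=G_\delta f$. By \eqref{lap} and \eqref{EP} we have $\|\tilde u\|_X\lesssim1$ and $\|e\|\lesssim n^{-2}\le n^{-1/4}\delta^{1/2}$. The fraction in \eqref{goal} is $O(n^{-5/2})$, so \eqref{goal} holds.

Suppose now that $\delta\le n^{-7/2}$, and let $u=G_0f$. Define $r_f\in H_+$ by $\ip{r_f}\phi=E(u,\widehat P\phi)$ for $\phi\in H_+$. Then $\ip{r_f}w=c_f$. By \eqref{EP} and \eqref{Eu}, $\|r_f\|\lesssim n^{-3/2}$ and $\|r_f\|_1\lesssim1$. Solve
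\[
T_h\phi_f=r_f-c_fw,\quad \phi_f\perp w,\qquad\quad
Q(v_0,\cdot)=-E(u,\cdot)\text{ on }X_0,\quad v_0\in X_0 ,
\]
and put $v=\widehat P\phi_f+v_0$. The spectral gap gives $\|\phi_f\|\lesssim n^{1/2}$, and Lemma \ref{loss} gives $\|v\|_X\lesssim n^{3/2}$. Testing separately on $X_0$ and on the range of $\widehat P$, we find
\begin{equation}\label{uv}
Q(u+v,\cdot)=f+c_fw^\flat,\qquad w^\flat(v)=0 .
\end{equation}
Set
\[
\tilde u=u+v+\mu_f\hat w,\qquad \mu_f=\frac{c_f}{\lambda+i\delta n^2/k^2}.
\]
By \eqref{cf}, $|\mu_f|\lesssim\min\{n^2,\ \delta^{-1/2}n^{-1}\}$. Hence $\|\tilde u\|_X\lesssim\delta^{-1/2}$. By \eqref{mode} and \eqref{uv}, the multiples of $w^\flat$ in the residual cancel, and
\[
\|e\|_{X^*}\lesssim\delta n^{3/2}+o(1)\,\delta n|\mu_f|=o(1)\,\delta^{1/2}.
\]
This is \eqref{quasi}.

It remains to compute $f'(\tilde u)$. Let $u',v'$ correspond to $f'$. From \eqref{uv}, \eqref{mode} and \eqref{Eu},
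\begin{align*}
f'(v)&=Q(u'+v',v)=c_fw^\flat(u')-E(u,u'+v')=O(n^{-1}),\\
f'(\hat w)&=Q(u'+v',\hat w)-c_{f'}=-\lambda w^\flat(u')-c_{f'}=-c_{f'}+O(n^{-4}).
\end{align*}
Thus
\[
f'(\tilde u)=f'(G_0f)-\frac{c_fc_{f'}}{\lambda+i\delta n^2/k^2}+O(n^{-1}).
\]
By \eqref{lap}, \eqref{cf} and the choice of $\lambda$ and $\delta_*$, this gives \eqref{goal}.
\end{proof}

\section{Presence of cloaking and w-ALR}

We now prove Theorem \ref{main}. We first prepare the boundary. Push $I$ outwards by a small smooth bump, so that the curvature is non-zero at some displaced point. Near that point, replace the curve by its osculating circle, using a cut-off on a small scale $r$. This changes the curve by $O(r^{1-\alpha})$ in $C^{2,\alpha}$. After one more small bump, if necessary, the result is not a circle. We obtain a smooth shell whose outer boundary contains a circular arc outside $\overline\Omega_0$. In a proper subarc of it, choose open arcs $J_1,J_2,\dots$ that have disjoint closures and converge to a point.

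The desired limit is described on $X_*=H^1(B)\oplus H_0^1(D)$ by the form
\[
q_*(u,v)=\int_B\big(\hat a\nabla u_1\cdot\nabla v_1-(k^2\hat b+p1_{B\setminus D})u_1v_1\big)
+\int_D\big(\nabla u_2\cdot\nabla v_2-(k^2+p)u_2v_2\big).
\]
An element of $X_*$ defines a function on $V$, equal to $u_1$ outside the shell and to $u_2$ in $D$. Planar elliptic equations in divergence form with real bounded measurable coefficients have the unique continuation property \cite{A}. Hence the scattering problem for $(\hat a,\hat b)$ is uniquely solvable. As in Section 2, we can also choose a real $p=zp_0$ so that the prepared shell is regular and $q_*$ is invertible. The inverse $G_*$ of $q_*$ defines a real symmetric form on each $X_K^*$.

\begin{proposition}\label{limit}
The arcs $J_i$ can be displaced so that the resulting shell has property 1 of Theorem \ref{main}, and its solution operator satisfies $\|G_\delta-G_*\|_K\to0$ as $\delta\to0$, for every compact $K\subset V\cup\partial B$.
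\end{proposition}

\begin{proof}
In step $i$ we apply Proposition \ref{step} on $J_i$, and call the new solution operator $G^i_\delta$. The steps are grouped into finite rounds $j=1,2,\dots$

At the start of round $j$, let $G_0$ be the lossless solution operator of the current shell. Choose $r_j\le2^{-j}$ so small that $K_j=\{x\in V\cup\partial B: d(x)\ge r_j\}$ is admissible and contains $K_{j-1}$. The form $Z=G_*-G_0$ has a real symmetric kernel. In each variable this kernel solves $(\Delta+k^2+p)Z=0$ in $V$, with the Neumann condition on $\partial B$, so it is smooth. Expand it in the eigenfunctions of the corresponding Hilbert--Schmidt operator on $L^2$ of a compact neighbourhood of $K_j$. The eigenfunctions with non-zero eigenvalues solve the same equation, and by elliptic estimates the series converges in $C^\infty$ near $K_j\times K_j$. Hence there is a finite sum with
\[
\Big\|Z-\sum_l\pm\psi_l\otimes\psi_l\Big\|_{K_j}\le2^{-j-1},
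\]
where the $\psi_l$ are as in Proposition \ref{step}.

Choose an integer $N\ge2^j\sum_l\|\psi_l\otimes\psi_l\|_{K_j}$. Round $j$ runs $N$ times through the list of functions $\psi_l/\sqrt N$ with their signs, one step for each entry. Give its steps tolerances $\eps_i$ whose sum is at most $2^{-j-1}$. By \eqref{lorentz} with $\delta=0$, we have $\|G^i_0-G_*\|_{K_j}\le2^{-j}$ at the end of the round. During the round, $G_0^i-G_*$ is within $2^{1-j}$, in the norm $\|\cdot\|_{K_j}$, of a multiple $-\kappa Z$ with $0\le\kappa\le1$. The previous round gives $\|Z\|_{K_{j-1}}\le2^{1-j}$. Therefore, for $j\ge2$,
\begin{equation}\label{round}
\|G_0^i-G_*\|_{K_{j-1}}\le2^{2-j}\quad\text{before and after every step of round }j .
\end{equation}

In each step we take the parameter $\eps\le\eps_i$ of Proposition \ref{step} so small that two more conditions hold.

First, the diffeomorphisms $\Phi_i$ have disjoint supports, which avoid $\overline\Omega_0$ and the current $K_j$. Their $C^1$ distances to the identity, and the $C^{2,\alpha}$ norms of the displacements $h_i$, have a sum as small as we wish. In particular $K_j$ stays admissible, and the outer boundary never becomes a circle.

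Secondly, before step $i$ we use \eqref{lap} to choose $0<\eta_i\le\eta_{i-1}/2$, with $\eta_0=1$, such that
\[
\|G_\delta^{i-1}-G_0^{i-1}\|_{K_j}\le\eps_i\qquad\text{for }\delta\le\eta_i .
\]
We then require $\delta_*$ to be so small that the rank one term in \eqref{lorentz} has norm at most $\eps_i$ for $\delta\ge\eta_i$. Thus $\|G_\delta^i-G_\delta^{i-1}\|_{K_j}\le2\eps_i$ for $\delta\ge\eta_i$.

The $h_i$ have disjoint supports and $|h_i'''|\le5k^2$. So $\sum h_i$ is of class $C^{2,1}$, and is smooth except at the limit point of the arcs. This defines the final shell, and the sets $K_j$ exhaust its $V\cup\partial B$. The final shell is the image of the $i$th one under a diffeomorphism that tends to the identity in $C^1$ and is the identity near the current $K_j$. By Lemma \ref{apriori} for the final shell, $G^i_\delta\to G_\delta$ in each norm $\|\cdot\|_{K_j}$, for every fixed $\delta>0$.

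Let $\eta_{i+1}\le\delta\le\eta_i$, where step $i$ belongs to round $j\ge2$. The rank one term of step $i$ has norm at most $2^{-j}$ for every $\delta$, and each later step $l$ contributes at most $2\eps_l$. Hence
\[
\|G_\delta-G_0^{i-1}\|_{K_j}\le2^{-j}+2\sum_{l\ge i}\eps_l\le3\cdot2^{-j}.
\]
With \eqref{round} we get $\|G_\delta-G_*\|_{K_{j-1}}\le7\cdot2^{-j}$. As $\delta\to0$ we have $j\to\infty$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the shell of Proposition \ref{limit}, and reduce to $f\in C_c^\infty(B\setminus\overline\Omega)$ as in Section 2. Let $K$ contain $\partial B$ and the supports of $f$, $p$, $a_o-1$ and $b_o-1$. The form $\fp$ depends only on the restrictions of its arguments to a neighbourhood of $K$, and it maps into $X_K^*$. The equation $\fa_\delta(u_\delta,\cdot)=f$ is equivalent to
\[
u_\delta=G_\delta g_\delta,\qquad (I+\fp G_\delta)g_\delta=f,\qquad g_\delta\in X_K^* .
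\]
Since $\fp$ is symmetric, Proposition \ref{limit} gives $\fp G_\delta\to\fp G_*$ in the operator norm of $X_K^*$.

The form $q_*+\fp$ on $X_*$ is the direct sum of the scattering problem for $(\hat a,\hat b)$ and the Dirichlet problem for $(a_o,b_o)$ in $D$. By (A) and the Fredholm alternative it is invertible, and so $I+\fp G_*$ is invertible. Hence \eqref{eq} is uniquely solvable for small $\delta$, and $g_\delta\to g_*$, where $G_*g_*=(\hat u,0)$. Applying Proposition \ref{limit} on larger compact sets gives convergence in $H^1$ on compact subsets of $V\cup\partial B$. Convergence outside $B$ follows from that of the traces on $\partial B$. This proves property 2.

Let $\mathcal C$ be a smooth curve closely surrounding $\overline\Omega$. Green's formula and the signs of $\im a_o$ and $\im b_o$ give
\[
\delta\|\nabla u_\delta\|_{L^2(M)}^2\le-\im\int_{\mathcal C}\bar u_\delta\,\partial_\nu u_\delta
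\longrightarrow-\im\int_{\mathcal C}\bar{\hat u}\,\partial_\nu\hat u=0 ,
\]
because $\hat a$ and $\hat b$ are real. Testing the equation with a fixed bump in $M$ and using Poincar\'e's inequality gives $\|u_\delta\|_{L^2(M)}\lesssim\|\nabla u_\delta\|_{L^2(M)}$. Thus $\delta\|u_\delta\|_{H^1(M)}^2\to0$.

Finally, suppose that $\|u_\delta\|_{H^1(M)}$ is bounded along a sequence $\delta\to0$. The Dirichlet problem in thin collars of $\Gamma$ in $V$ is coercive, so by property 2 the sequence is bounded in $H^1$ near $\overline M$. A weak limit solves the lossless equation there. It vanishes on the inner side of $\Gamma_1$ and equals $\hat u$ on the outer side of $\Gamma_2$. By unique continuation across $\Gamma_1$ and $\Gamma_2$, $\hat u$ vanishes in an exterior neighbourhood of $\partial\Omega$. This proves property 3.
\end{proof}

\section*{Appendix: The electromagnetic interpretation}

Consider a medium that is invariant in the $x_3$ direction, with relative permittivity $\varepsilon_r$, relative permeability $\mu_r$ and time dependence $e^{-i\omega t}$. For a magnetic field $(0,0,u)$, Maxwell's equations reduce to
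\[
\nabla\cdot(\varepsilon_r^{-1}\nabla u)+k^2\mu_ru=0 .
\]
The shell in \eqref{eq} therefore has $\mu_r=1$ and $\varepsilon_r=(-1+i\delta)/(1+\delta^2)$. This is the local model of a passive metal at its surface plasmon frequency. Up to terms of order $\delta^2$, it is the material of the non-magnetic annulus simulated in \cite{KLO}.

In these terms, the first corrugation in \eqref{h} is a Bragg grating that binds a standing surface plasmon of wave number $n$. The second is a grating coupler, whose profile $\zeta$ determines the radiation pattern of that plasmon. Each such resonator becomes active only when the loss falls below its own threshold $\delta_*\sim n^{-6}$. These thresholds decrease very rapidly along the construction. Theorem \ref{main} is thus a statement about the zero-loss limit of the model, and makes no claim about the losses of available metals.

\begin{thebibliography}{99}

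\bibitem{A} G. Alessandrini, Strong unique continuation for general elliptic equations in 2D, J. Math. Anal. Appl. 386 (2012), 669--676.

\bibitem{ACKLM} H. Ammari, G. Ciraolo, H. Kang, H. Lee and G. W. Milton, Spectral theory of a Neumann--Poincar\'e-type operator and analysis of cloaking due to anomalous localized resonance, Arch. Ration. Mech. Anal. 208 (2013), 667--692.

\bibitem{BN} A.-S. Bonnet-Ben Dhia and S. A. Nazarov, Obstacles in acoustic waveguides becoming ``invisible'' at given frequencies, Acoust. Phys. 59 (2013), 633--639.

\bibitem{CPP} C. Cacciapuoti, K. Pankrashkin and A. Posilicano, Self-adjoint indefinite Laplacians, J. Anal. Math. 139 (2019); arXiv:1611.00696.

\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas and G. Uhlmann, Approximate quantum and acoustic cloaking, J. Spectr. Theory 1 (2011); arXiv:0812.1706.

\bibitem{GMO} F. Guevara Vasquez, G. W. Milton and D. Onofrei, Active exterior cloaking for the 2D Laplace and Helmholtz equations, Phys. Rev. Lett. 103 (2009), 073901.

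\bibitem{KLO} H. Kettunen, M. Lassas and P. Ola, On absence and existence of the anomalous localized resonance without the quasi-static approximation, SIAM J. Appl. Math. 78 (2018); arXiv:1406.6224.

\bibitem{KLSW} R. V. Kohn, J. Lu, B. Schweizer and M. I. Weinstein, A variational perspective on cloaking by anomalous localized resonance, Comm. Math. Phys. 328 (2014), 1--27.

\bibitem{LU} J. M. Lee and G. Uhlmann, Determining anisotropic real-analytic conductivities by boundary measurements, Comm. Pure Appl. Math. 42 (1989), 1097--1112.

\bibitem{MN} G. W. Milton and N.-A. P. Nicorovici, On the cloaking effects associated with anomalous localized resonance, Proc. R. Soc. A 462 (2006), 3027--3059.

\bibitem{MS} G. W. Milton and P. Seppecher, Realizable response matrices of multiterminal electrical, acoustic, and elastodynamic networks at a given frequency, Proc. R. Soc. A 464 (2008); arXiv:0712.1066.

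\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.

\bibitem{N1} H.-M. Nguyen, Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients, J. Math. Pures Appl. 106 (2016), 342--374.

\bibitem{N2} H.-M. Nguyen, Cloaking an arbitrary object via anomalous localized resonance: the cloak is independent of the object, SIAM J. Math. Anal. 49 (2017), 3208--3232.

\bibitem{N3} H.-M. Nguyen, Cloaking via anomalous localized resonance for doubly complementary media in the finite frequency regime, J. Anal. Math. 138 (2019), 157--184.

\bibitem{NMM} N. A. Nicorovici, R. C. McPhedran and G. W. Milton, Optical and dielectric properties of partially resonant composites, Phys. Rev. B 49 (1994), 8479--8482.

\bibitem{OT} D. Onofrei and A. E. Thaler, Anomalous localized resonance phenomena in the nonmagnetic, finite-frequency regime, arXiv:1605.08954.

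\bibitem{V} V. Vinoles, Regularity results for transmission problems with sign-changing coefficients: a modal approach, arXiv:1611.00304.

\end{thebibliography}

\end{document}
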